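\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\CC}{{\overline{\mathbb C}}}
\newcommand{\K}{{\hat{K}}}
\newcommand{\G}{{\mathcal{G}}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\inte}{int}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Separating quasicircles for polynomial semigroups]
{Separating quasicircles in Julia sets of postcritically bounded
polynomial semigroups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G$ be a semigroup of polynomials of degree at least two whose finite
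critical values form a bounded set. Stankewitz and Sumi proved that a Cantor
family of uniform quasicircles in the Julia set of $G$ separates any doubly
connected Fatou component from any other one, from the Fatou component of
$\infty$, and from the smallest filled-in Julia set. We give a short,
self-contained proof of their theorem in its full form. The family is generated
by two maps $f^{3n}\circ v$ and $f^{2n}\circ v$, where $f,v\in G$ are supplied
by Montel's theorem. The quasicircles are obtained by modifying these two maps
once and taking roots of their compositions. We use neither the structure
theory of such semigroups nor the theory of hyperbolic skew products, and we
solve no Beltrami equation.
\end{abstract}

\maketitle

\section{Introduction}

A polynomial whose finite critical points have bounded orbits has a connected
Julia set. This is no longer so if one may choose a different polynomial at each
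step of the orbit. For instance, the only finite critical value of any
composition of the maps $z^3$ and $z^2/4$ is $0$, and yet the Julia set of the
semigroup they generate is a Cantor set of circles (see~\cite{SY}).

The study of the dynamics of semigroups of rational maps goes back to Hinkkanen
and Martin~\cite{HM} and to Ren and his collaborators (see~\cite{GR}).
Polynomial semigroups with bounded finite postcritical set were examined in
depth by Sumi~\cite{SuI,SuII,SuIII}. Building on that work, Stankewitz and
Sumi~\cite{SS} showed that the example above is typical: a quasiconformal
version of its Cantor set of circles lies on each side of every doubly connected
Fatou component. Our purpose is to prove their theorem directly from classical
function theory. We begin with the definitions needed to state it.

\begin{definition}
A \textbf{polynomial semigroup} $G$ is a set of non-constant polynomials, acting
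on the Riemann sphere $\CC$, which is closed under composition. Its
\textbf{Fatou set} $F(G)$ is the largest open set on which $G$ is a normal
family, and its \textbf{Julia set} is $J(G)=\CC\setminus F(G)$. Its
\textbf{smallest filled-in Julia set} $\K(G)$ consists of the points $z\in\C$
for which $\{g(z):g\in G\}$ is bounded.
\end{definition}

We write $\langle h_1,h_2,\dots\rangle$ for the semigroup generated by
$h_1,h_2,\dots$. For a single polynomial $h$ we write $h^n$ for its $n$th
iterate, and we put $J(h)=J(\langle h\rangle)$ and $K(h)=\K(\langle h\rangle)$.

\begin{definition}
The \textbf{postcritical set} $P(G)$ is the closure in $\CC$ of the set of
critical values of elements of $G$, and $P^*(G)=P(G)\setminus\{\infty\}$. The
semigroup is \textbf{hyperbolic} if $P(G)\subset F(G)$. The class $\G$ consists
of the polynomial semigroups $G$ such that $P^*(G)$ is bounded and all elements
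of $G$ have degree at least two. Those with disconnected Julia set form the
subclass $\G_{dis}$.
\end{definition}

\begin{definition}
For connected sets $K_1,K_2\subset\C$, the \textbf{surrounding order} is given
by $K_1\le K_2$ if $K_1=K_2$ or $K_1$ lies in a bounded component of
$\C\setminus K_2$. A \textbf{$K$-quasicircle} is the image of the unit circle
under a $K$-quasiconformal homeomorphism of $\CC$.
\end{definition}

\noindent\textbf{Notation:} For two polynomials $\alpha_1,\alpha_2$, let
$\Sigma_2=\{\alpha_1,\alpha_2\}^{\N}$. When
$x=(\gamma_1,\gamma_2,\dots)\in\Sigma_2$ is given, we put $w_0=\mathrm{id}$ and
$w_n=\gamma_n\circ\dots\circ\gamma_1$. We denote by $J_x$ the set of points of
$\CC$ having no neighborhood on which $\{w_n\}$ is normal.

\begin{theorem}[\cite{SS}, Theorem 1.16]\label{main}
Let $A$ be a doubly connected component of $F(G)$, where $G\in\G_{dis}$. Let $B$
be a set disjoint from $A$ which is either a doubly connected component of
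$F(G)$, or the component of $F(G)$ containing $\infty$, or $\K(G)$. Then
$\partial A\cap\partial B=\emptyset$, and one can find $\alpha_1,\alpha_2\in G$
such that the following hold for $H=\langle\alpha_1,\alpha_2\rangle$.
\begin{enumerate}
\item For some non-empty open set $U$, the sets $\alpha_1^{-1}(\ol U)$ and
$\alpha_2^{-1}(\ol U)$ are disjoint subsets of $U$.
\item The semigroup $H$ is hyperbolic.
\item
\begin{enumerate}
\item The set $J(H)$ is the disjoint union of the sets $J_x$, $x\in\Sigma_2$.
\item Each component of $J(H)$ equals $J_x$ for exactly one $x\in\Sigma_2$.
\item All components of $J(H)$ are $K$-quasicircles for a single $K\ge1$.
\end{enumerate}
\item The mutually disjoint sets $J_x\subset J(H)$ are totally ordered by $\le$.
\item Every $J_x$ separates $\ol A$ from $\ol B$.
\end{enumerate}
In particular, since $J(H)\subset J(G)$, a Cantor family of $K$-quasicircles in
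$J(G)$ separates $\ol A$ from $\ol B$.
\end{theorem}

No finiteness or compactness assumption is made on the generators of $G$.

The only proof of Theorem~\ref{main} that we know is the original one, which has
two parts. The first part locates $\alpha_1$ and $\alpha_2$. It uses the density
of $\bigcup_{g\in G}J(g)$ in $J(G)$ from~\cite{HM}, the classification of the
Fatou components of a polynomial, and the theorems of~\cite{SuI} on the order
and the extreme elements of the set of components of $J(G)$. The second part
describes $J(H)$. It takes the equality $J(H)=\bigcup J_x$ from~\cite{Su}, and
both the connectedness of $J_x$ and the quasicircle property from~\cite{SuIII}.
The last of these rests on Sumi's uniform fiberwise surgery
\cite[Theorem~4.1]{SuIII}, which starts from the continuity of $x\mapsto J_x$
and solves a Beltrami equation on every fiber. Sumi also used this surgery to
show that Cantor families of quasicircles are dense in $J(G)$, and the notion of
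such a family in this setting is his (see~\cite{SuII}).

None of these results is used below. For the first part we work with the sets
$v^{-1}(K(f))$, where $f,v\in G$. Their boundaries are dense in $J(G)$ by
Montel's theorem alone, and once a suitable such set is chosen we can take
\[
\alpha_1=f^{3n}\circ v,\qquad \alpha_2=f^{2n}\circ v
\]
for any large $n$. For the second part we alter each $\alpha_j$ on a disk, so
that it branches only at $0$ and $\infty$. A composition of $N$-to-one altered
maps then has an $N$th root, and this root is a quasiconformal homeomorphism
whose dilatation does not depend on the composition. A limit of these roots
sends $J_x$ to the unit circle. The same limit determines the behavior of every
point off $J_x$, so no separate argument is needed for the connectedness of
$J_x$ or for the equality $J(H)=\bigcup J_x$.

\begin{remark}
The ingredients of the second part have a long history. Replacing a polynomial
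by a power map inside a disk, in such a way that each orbit meets the
non-holomorphic region at most once, is standard surgery
(see~\cite{DH} and \cite[\S VI.2]{CG}). It is also the idea of Sumi's proof, and
of the proof for fibered maps $z^d+c$ in~\cite[Theorem~5.4]{MSV}. Taking roots
of iterates is the classical construction of the B\"ottcher coordinate
\cite[\S9]{Mi}; see~\cite{FF} for B\"ottcher coordinates of certain quasiregular
maps. Passing to a limit of uniformly quasiconformal lifts is the usual
pull-back argument, which is applied to Cantor sets of circles in~\cite{QYY}.
For sequences $z^2+c_n$ with $\sup|c_n|<1/4$, the quasicircle property was proved
by Br\"uck~\cite{Br} using John domains, and by Comerford~\cite{Co} using a
non-autonomous straightening theorem. What we add is the direct choice of
$\alpha_1,\alpha_2$, and the observation that after the surgery the roots are
globally defined and give the whole description of $J(H)$.
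\end{remark}

\begin{example}
Let $f(z)=z^3$, $v(z)=z^2/4$ and $G=\langle f,v\rangle$. Then
$A=\{4^{1/3}<|z|<2\}$ and $B=\{|z|>4\}\cup\{\infty\}$ are components of $F(G)$,
and $v^{-1}(K(f))=\{|z|\le2\}$. Here $n=1$ suffices. We get
$\alpha_1(z)=(z^2/4)^{27}$ and $\alpha_2(z)=(z^2/4)^{9}$, and the sets $J_x$ are
circles about $0$ whose radii range from $4^{27/53}$ to $4^{9/17}$.
\end{example}

Section~\ref{tools} lists the classical facts that we assume and proves four
lemmas. Section~\ref{proof} contains the proof of Theorem~\ref{main}.

\section{Background and Tools}\label{tools}

\noindent\textbf{Notation:} By a \textbf{disk} we mean a bounded Jordan domain
in $\C$ whose boundary is a regular analytic curve. We write $X\Subset Y$ when
$\ol X$ is a compact subset of the open set $Y$, and we put
$\C^*=\C\setminus\{0\}$. Since a non-constant polynomial is an open and proper
map, taking preimages under it commutes with closure and boundary and preserves
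$\Subset$.

\medskip

Apart from elementary plane topology and covering space theory, we use only the
following facts. For (F1)--(F3) see~\cite{CG,Mi}, and for (F4)
see~\cite[Chapters I and II]{LV}.

\begin{itemize}
\item[(F1)] (Montel) A family of meromorphic functions omitting three given
values is normal. Hence $J(G)\subset E$ whenever $E\subset\CC$ is closed, has at
least three points, and satisfies $g^{-1}(E)\subset E$ for all $g\in G$. Also
$g^{-1}(J(G))\subset J(G)$ for all $g\in G$, because $g$ is an open map and
$G\circ g\subset G$.

\item[(F2)] If $h$ is a polynomial of degree at least two, then $K(h)$ is
compact, $h^{-1}(K(h))=K(h)$, and $J(h)=\partial K(h)$ is infinite. Moreover
$h^n\to\infty$ uniformly on compact subsets of $\CC\setminus K(h)$.

\item[(F3)] The Riemann map of a disk extends to an analytic diffeomorphism of
the closures. A doubly connected domain is conformally a round annulus, possibly
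degenerate. It therefore contains the boundary of a disk which separates its two
complementary components.

\item[(F4)] A homeomorphism of $\CC$ which is locally $K$-quasiconformal off
finitely many points, or off an analytic Jordan curve, is $K$-quasiconformal.
Suppose $\Phi_n$ are $K$-quasiconformal homeomorphisms of $\CC$ fixing $0$ and
$\infty$, and $|\Phi_n(z_0)|\to1$ for some $z_0\in\C^*$. Then a subsequence
converges uniformly to a $K$-quasiconformal homeomorphism of $\CC$.
\end{itemize}

We will use (F2) in the following form. Let $v$ be a non-constant polynomial,
let $Y\subset\C$ be compact, and let $W$ be an open set containing
$v^{-1}(K(h))$. Since $h^n\circ v\to\infty$ uniformly on $\CC\setminus W$, we
have
\begin{equation}\label{shrink}
(h^n\circ v)^{-1}(Y)\subset W\quad\text{for all large } n.
\end{equation}

\begin{lemma}\label{disk}
If a disk $D$ contains the finite critical values of a non-constant polynomial
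$p$, then $p^{-1}(D)$ is a disk, and
$p:\C\setminus p^{-1}(D)\to\C\setminus D$ is a connected covering of degree
$\deg p$.
\end{lemma}

\begin{proof}
The map is a covering because $\C\setminus D$ contains no critical value. Each
component of $\C\setminus p^{-1}(D)$ maps onto $\C\setminus D$ and so is
unbounded. As $p^{-1}(D)$ is bounded, there is just one component. A connected
finite covering of a closed punctured disk has a single boundary curve. Thus the
boundary $p^{-1}(\partial D)$ of the bounded open set $p^{-1}(D)$ is a Jordan
curve, and it is regular analytic since $p'\ne0$ on it.
\end{proof}

The next two lemmas contain everything that we need to know about $G$.

\begin{lemma}\label{hull}
Let $G\in\G$ and $h\in G$. For $v\in G$ put $X=v^{-1}(K(h))$.
\begin{itemize}
\item[(a)] We have $\emptyset\ne P^*(G)\subset\K(G)\subset K(h)\cap X$ and
$\partial X\subset J(G)$.
\item[(b)] The set $X$ is compact and connected, and $\CC\setminus X$ is
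connected.
\item[(c)] Any open set which meets $J(G)$ meets $\partial X$ for some $v\in G$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $c$ is a critical value of $g_1$, then $g_2(c)$ is a critical value of
$g_2\circ g_1$. So $G$ maps the non-empty bounded set $P^*(G)$ into itself, and
$P^*(G)\subset\K(G)$. Clearly $v(\K(G))\subset\K(G)\subset K(h)$, which gives
$\K(G)\subset X$. Finally $\partial X=v^{-1}(J(h))\subset J(G)$ by (F1).

(b) Take a round disk $\Delta\supset K(h)$ so large that
$h^{-1}(\Delta)\Subset\Delta$. Then $X$ is the decreasing intersection of the
sets $(h^n\circ v)^{-1}(\ol\Delta)$. By (a) and Lemma~\ref{disk}, each of these
is the closure of a disk.

(c) Let $E$ be the closure in $\CC$ of $\bigcup_{v\in G}v^{-1}(J(h))$. It is
infinite, and $g^{-1}(E)\subset E$ for every $g\in G$. Hence $J(G)\subset E$ by
(F1).
\end{proof}

\begin{lemma}\label{dich}
Let $G\in\G$, and let $D$ be a disk such that $\partial D\subset F(G)$ and
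$D\cap J(G)\ne\emptyset$.
\begin{itemize}
\item[(a)] If $X=v^{-1}(K(h))$ with $h,v\in G$, then $X\subset D$ or
$\ol D\subset\inte X$.
\item[(b)] There exists $f\in G$ with $K(f)\subset D$. In particular
$\K(G)\subset D$.
\end{itemize}
\end{lemma}

\begin{proof}
The curve $\partial D$ misses $\partial X$, so it lies in $\inte X$ or in
$\CC\setminus X$. In the first case the connected set $\CC\setminus X$ contains
$\infty$ and misses $\partial D$, whence $\ol D\subset\inte X$. In the second
case the connected set $X$ either lies in $D$ or misses $\ol D$.

By Lemma~\ref{hull}(c) there is a set $X_0=u^{-1}(K(h))$, with $u\in G$, whose
boundary meets $D$. Of the three possibilities just listed, only $X_0\subset D$
can hold for it. Hence $\K(G)\subset D$. Every $X$ contains $\K(G)$ and so meets
$D$, which proves (a).

By \eqref{shrink}, the map $f=h^n\circ u$ satisfies $f^{-1}(\ol D)\subset D$ for
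large $n$. Then (F1) gives $J(f)\subset\ol D$, and so
$J(f)=f^{-1}(J(f))\subset D$. Since $K(f)$ is bounded and has boundary $J(f)$,
it lies in $D$.
\end{proof}

Our last lemma turns a polynomial into the $d$th power of a homeomorphism.

\begin{lemma}\label{root}
Let $\alpha$ be a polynomial of degree $d\ge2$. Let $D$ be a disk containing $0$
and the finite critical values of $\alpha$, and suppose that
$D\Subset\Omega:=\alpha^{-1}(D)$. Then there is a quasiconformal homeomorphism
$\psi$ of $\CC$ fixing $0$ and $\infty$ such that, with $q(z)=\psi(z)^d$,
\begin{itemize}
\item[(a)] $q=\alpha$ outside $\Omega$, and $q(\Omega)=D$;
\item[(b)] $\psi$ is conformal outside $\ol\Omega$ and on a neighborhood of
$\ol D$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\Omega'=\{z:z^d\in D\}$. By Lemma~\ref{disk}, both $\Omega$ and $\Omega'$
are disks, and $\alpha$ on $\C\setminus\Omega$ and $z^d$ on $\C\setminus\Omega'$
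are connected coverings of $\C\setminus D$ of degree $d$. The base has
fundamental group $\mathbb Z$, so the two coverings are isomorphic. That is,
there is a homeomorphism $\psi:\C\setminus\Omega\to\C\setminus\Omega'$ with
$\psi(z)^d=\alpha(z)$. Locally it is a conformal branch of $\alpha^{1/d}$, so it
restricts to an orientation-preserving diffeomorphism
$\partial\Omega\to\partial\Omega'$. We set $\psi(\infty)=\infty$.

It remains to extend $\psi$ to $\Omega$. Let $\rho$ and $\rho'$ be Riemann maps
of $\Omega$ and $\Omega'$ onto the unit disk, both fixing $0$. Write
$\rho'\circ\psi\circ\rho^{-1}(e^{it})=e^{i\theta(t)}$, where $\theta$ is smooth,
$\theta'>0$ and $\theta(t+2\pi)=\theta(t)+2\pi$. Choose $r_0<1$ with
$|\rho|<r_0$ on $\ol D$, and a smooth function $\chi:[0,1]\to[0,1]$ with
$\chi=0$ on $[0,r_0]$ and $\chi(1)=1$. Define
\[
T(re^{it})=r\exp\big(i\,[(1-\chi(r))\,t+\chi(r)\,\theta(t)]\big).
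\]
The expression in square brackets has positive $t$-derivative. So $T$ is an
orientation-preserving diffeomorphism of the closed unit disk, and therefore has
bounded dilatation. It is the identity on $\{|z|\le r_0\}$. Put
$\psi=(\rho')^{-1}\circ T\circ\rho$ on $\ol\Omega$. The two definitions agree on
$\partial\Omega$, and the resulting homeomorphism is quasiconformal by (F4). It
fixes $0$, maps $\Omega$ onto $\Omega'$, and is conformal where $|\rho|<r_0$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

We first describe a configuration of disks which implies conclusions (1)--(4).
We then find this configuration between $A$ and $B$.

\begin{definition}
Let $D$ and $\Delta$ be disks. A pair $(\alpha_1,\alpha_2)$ of polynomials of
degree at least two is \textbf{nested} in $(D,\Delta)$ if $D$ contains the finite
critical values of both maps and
\begin{equation}\label{nest}
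D\Subset\alpha_1^{-1}(D)\Subset\alpha_1^{-1}(\Delta)\Subset
\alpha_2^{-1}(D)\Subset\alpha_2^{-1}(\Delta)\Subset\Delta.
\end{equation}
For such a pair we put $V=\ol\Delta\setminus D$ and, for $x\in\Sigma_2$,
\[
I_x=\bigcup_{n\ge0}w_n^{-1}(D),\qquad
V_x=\bigcap_{n\ge0}w_n^{-1}(V),\qquad
O_x=\bigcup_{n\ge0}w_n^{-1}(\CC\setminus\ol\Delta).
\]
\end{definition}

By \eqref{nest}, each $\alpha_j$ maps $\ol D$ into $D$ and
$\CC\setminus\ol\Delta$ into itself. Hence the three sets $I_x,V_x,O_x$
partition $\CC$. The sets $I_x$ and $O_x$ are open and non-empty, so $V_x$ is
non-empty as well.

\begin{proposition}\label{qc}
Let $(\alpha_1,\alpha_2)$ be nested in $(D,\Delta)$. There exists $K\ge1$ such
that, for every $x\in\Sigma_2$, the set $J_x$ equals $V_x$ and is a
$K$-quasicircle with complementary components $I_x$ and $O_x$.
\end{proposition}

\begin{proof}
After a translation we may assume $0\in D$. Lemma~\ref{root}, applied to
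$\alpha_j$, gives $\Omega_j$, $\psi_j$ and $q_j$ for $j=1,2$. Choose $K$ so that
$\psi_1$ and $\psi_2$ are $K$-quasiconformal. Fix $x\in\Sigma_2$. Let $Q_n$ be
the composition obtained from $w_n=\gamma_n\circ\dots\circ\gamma_1$ by writing
$q_j$ in place of each $\alpha_j$. The maps $q_j$ and $\alpha_j$ agree off
$\Omega_j$, and both send $\Omega_j\supset D$ into $D$. By induction on $n$, for
every $z\in\CC$,
\begin{equation}\label{same}
Q_n(z)=w_n(z),\quad\text{or else both $Q_n(z)$ and $w_n(z)$ lie in $D$.}
\end{equation}

Each $q_j$ is a homeomorphism of $\C^*$ followed by a power map. So
$Q_n:\C^*\to\C^*$ is a covering of degree $N_n=\deg w_n\ge2^n$, and there is a
homeomorphism $\Phi_n$ of $\C^*$ with
\[
\Phi_n(z)^{N_n}=Q_n(z).
\]
It extends to a homeomorphism of $\CC$ fixing $0$ and $\infty$.

We claim that $\Phi_n$ is $K$-quasiconformal. Follow a point $z\in\C^*$ through
the $n$ factors of $Q_n$. A factor $q_j$ is conformal near the current point
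unless that point lies in $\ol{\Omega_j}\setminus\ol D$. If it does, then all
later points lie in $\ol D$, where both $q_1$ and $q_2$ are holomorphic. So at
most one factor fails to be conformal. Near $z$, therefore, $\Phi_n$ is either
conformal or is one of the maps $\psi_j$ composed on both sides with conformal
maps. The claim follows from (F4).

Pick $z_0\in V_x$. By \eqref{same}, the points $Q_n(z_0)=w_n(z_0)$ stay in the
compact set $V\subset\C^*$, and so $|\Phi_n(z_0)|=|Q_n(z_0)|^{1/N_n}\to1$. By
(F4), along some subsequence $S\subset\N$ the maps $\Phi_n$ converge to a
$K$-quasiconformal homeomorphism $\Phi$. Let $\Gamma=\{|\Phi|=1\}$, which is a
$K$-quasicircle.

If $|\Phi(z)|<1$, then $Q_n(z)\to0$ along $S$, and $z\in I_x$ by \eqref{same}.
If $|\Phi(z)|>1$, then $Q_n(z)\to\infty$ along $S$. In that case
$w_n(z)\to\infty$ along $S$ by \eqref{same}, and $z\in O_x$. Each point of
$\Gamma$ is thus in the closure of both of the disjoint open sets $I_x$ and
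$O_x$, and so belongs to neither. We conclude that
\[
I_x=\{|\Phi|<1\},\qquad V_x=\Gamma,\qquad O_x=\{|\Phi|>1\}.
\]

Near any point of $I_x\cup O_x$, all but finitely many $w_n$ omit $V$. Hence
$J_x\subset\Gamma$ by (F1). Conversely, suppose that $\{w_n\}$ is normal on a
connected open set meeting $\Gamma$. A limit function of $(w_n)_{n\in S}$ on this
set equals $\infty$ on the part in $O_x$ and takes values in $\ol D$ on the part
in $I_x$. Both parts are open and non-empty, which contradicts the identity
theorem. Thus $J_x=\Gamma$.
\end{proof}

\begin{corollary}\label{four}
Conclusions (1)--(4) of Theorem~\ref{main} hold for every nested pair.
\end{corollary}

\begin{proof}
By \eqref{nest}, the sets $\alpha_1^{-1}(V)$ and $\alpha_2^{-1}(V)$ are disjoint
subsets of $U=\Delta\setminus\ol D$. Since $\ol U=V$, this is (1).

The open set $\CC\setminus V$ is mapped into itself by $H$, and so lies in
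$F(H)$. Every finite critical value of an element of $H$ is either a critical
value of some $\alpha_j$ or a point of
$\alpha_1(\ol D)\cup\alpha_2(\ol D)$. These points form a compact subset of $D$.
Hence $P(H)\subset D\cup\{\infty\}\subset F(H)$, which is (2).

For each $n$, consider the $2^n$ compact sets
$(\gamma_n\circ\dots\circ\gamma_1)^{-1}(V)$ with
$\gamma_k\in\{\alpha_1,\alpha_2\}$, and let $C_n$ be their union. By (1) they are
mutually disjoint, and each lies in the corresponding set
$(\gamma_{n-1}\circ\dots\circ\gamma_1)^{-1}(V)$. So $C=\bigcap_nC_n$ is the
disjoint union of the sets $V_x=J_x$, and every connected subset of $C$ lies in a
single $J_x$. Since $\alpha_j^{-1}(C_n)\subset C_{n+1}$, we have
$\alpha_j^{-1}(C)\subset C$, and (F1) gives $J(H)\subset C$. The reverse
inclusion holds because $J_x\subset J(H)$ by definition. As each $J_x$ is a
$K$-quasicircle, all of (3) follows.

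Finally, let $x,y\in\Sigma_2$ differ for the first time in place $k+1$, with
$\alpha_1$ in $x$ and $\alpha_2$ in $y$. For their common composition $w_k$ we
get from \eqref{nest} that
\[
J_x\subset w_k^{-1}\big(\alpha_1^{-1}(\ol\Delta)\big)
\subset w_k^{-1}\big(\alpha_2^{-1}(D)\big)\subset I_y .
\]
Since $I_y$ is the bounded component of $\C\setminus J_y$, this proves (4).
\end{proof}

We now produce nested pairs in $G$.

\begin{lemma}\label{pair}
Let $f,v\in G\in\G$ and $X=v^{-1}(K(f))$. Suppose that $D$ and $\Delta$ are disks
with
\begin{equation}\label{hyp}
K(f)\subset D\quad\text{and}\quad\ol D\subset X\subset\Delta .
\end{equation}
For all large $n$, the maps $\alpha_1=f^{3n}\circ v$ and
$\alpha_2=f^{2n}\circ v$ form a pair nested in $(D,\Delta)$. Furthermore, for
every $x\in\Sigma_2$ and every component $W$ of $F(G)$,
\begin{itemize}
\item[(a)] if $W$ meets $\ol D$, then $\ol W\subset I_x$;
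\item[(b)] if $W$ is not contained in $\Delta$, then $\ol W\subset O_x$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{shrink}, for all large $n$ we have $f^{-n}(\Delta)\Subset D$ and
$(f^n\circ v)^{-1}(\Delta)\Subset\Delta$. Fix such an $n$ and put
\[
D_k=(f^{kn}\circ v)^{-1}(D),\qquad
\Delta_k=(f^{kn}\circ v)^{-1}(\Delta),\qquad
Y=(f^n\circ v)^{-1}(X).
\]
Pulling back $f^{-n}(\Delta)\Subset D\Subset\Delta$ by $f^{kn}\circ v$ gives
$\Delta_{k+1}\Subset D_k\Subset\Delta_k$. Pulling back \eqref{hyp} gives
$X\subset D_k$ and $D_1\subset Y\subset\Delta_1$. Altogether,
\[
\ol D\subset X\subset D_3\Subset\Delta_3\Subset D_2\Subset\Delta_2\Subset D_1
\subset Y\subset\Delta_1\Subset\Delta .
\]
This chain contains \eqref{nest}. Also $P^*(G)\subset K(f)\subset D$ by
Lemma~\ref{hull}(a), so the pair is nested.

Whichever map $\gamma_1$ is, we have $X\subset\gamma_1^{-1}(D)\subset I_x$ and
$\CC\setminus D_1\subset\gamma_1^{-1}(\CC\setminus\ol\Delta)\subset O_x$. The
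connected set $W$ misses $\partial X$ and $\partial Y$, since these lie in $J(G)$
by Lemma~\ref{hull}(a) and (F1). In case (a), $W$ meets $X$, so it lies in $X$,
and $\ol W\subset X\subset I_x$. In case (b), $W$ is not contained in $Y$, so it
misses $Y$. Then $\ol W$ misses the open set $D_1$, and $\ol W\subset O_x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
It is enough to find a nested pair in $G$ such that, for all $x\in\Sigma_2$, one
of $\ol A,\ol B$ lies in $I_x$ and the other in $O_x$. Indeed,
Corollary~\ref{four} then gives (1)--(4), Proposition~\ref{qc} gives (5), and
$\partial A\cap\partial B=\emptyset$ is immediate.

By (F3) there is a disk $D$ whose boundary lies in $A$ and separates the two
components of $\CC\setminus A$. Both $D$ and $\CC\setminus\ol D$ contain points
of $\partial A$, and hence meet $J(G)$.

Suppose first that $B$ is a component of $F(G)$. We choose a disk $\Delta$ which
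meets $J(G)$ and has $\partial\Delta\subset B$. If $B$ is doubly connected, this
is done as for $A$; if $\infty\in B$, a large round disk will do. By
Lemma~\ref{dich}(b), both $D$ and $\Delta$ contain the non-empty set $\K(G)$.
Their boundaries are disjoint, so one is compactly contained in the other.
Exchanging the names of $A$ and $B$, and of $D$ and $\Delta$, if necessary, we
assume $D\Subset\Delta$. The annulus $\Delta\setminus\ol D$ meets $J(G)$, for
otherwise its closure would join $A$ to $B$ inside $F(G)$.

By Lemma~\ref{dich}(b) there is $f\in G$ with $K(f)\subset D$. By
Lemma~\ref{hull}(c) there is $v\in G$ such that the boundary of
$X=v^{-1}(K(f))$ meets $\Delta\setminus\ol D$. Then $X\not\subset D$ and
$\ol\Delta\not\subset\inte X$. Applying Lemma~\ref{dich}(a) to $D$ and to
$\Delta$, we get $\ol D\subset X\subset\Delta$. Since $\partial D\subset A$ and
$\partial\Delta\subset B$, Lemma~\ref{pair} provides a nested pair with
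$\ol A\subset I_x$ and $\ol B\subset O_x$.

Now suppose that $B=\K(G)$. Again take $f\in G$ with $K(f)\subset D$, and take
$v\in G$ such that the boundary of $X=v^{-1}(K(f))$ meets $\CC\setminus\ol D$.
Then $\ol D\subset X$ by Lemma~\ref{dich}(a). By \eqref{shrink} there is
$m\ge1$ with $f^{-m}(X)\subset D$. The set $D'=f^{-m}(D)$ is a disk by
Lemma~\ref{disk}, and for $v'=v\circ f^m$ we have
\[
K(f)\subset D'\quad\text{and}\quad
\ol{D'}\subset f^{-m}(X)=(v')^{-1}(K(f))\subset D .
\]
So Lemma~\ref{pair} applies to the maps $f,v'$ and the disks $D',D$. For the
resulting pair we have $\ol A\subset O_x$, because $A$ contains $\partial D$, and
$\ol B\subset K(f)\subset D'\subset I_x$. This completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Br}
R.~Br\"uck.
\newblock Geometric properties of Julia sets of the composition of polynomials
of the form $z^2+c_n$.
\newblock {\em Pacific J. Math.}, 198(2):347--372, 2001.

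\bibitem{CG}
L.~Carleson and T.~W. Gamelin.
\newblock {\em Complex Dynamics}.
\newblock Springer-Verlag, New York, 1993.

\bibitem{Co}
M.~Comerford.
\newblock A straightening theorem for non-autonomous iteration.
\newblock arXiv:1106.4581, 2011.

\bibitem{DH}
A.~Douady and J.~H. Hubbard.
\newblock On the dynamics of polynomial-like mappings.
\newblock {\em Ann. Sci. \'Ecole Norm. Sup. (4)}, 18(2):287--343, 1985.

\bibitem{FF}
A.~Fletcher and R.~Fryer.
\newblock On B\"ottcher coordinates and quasiregular maps.
\newblock {\em Contemp. Math.}, 575:53--76, 2012.

\bibitem{GR}
Z.~Gong and F.~Ren.
\newblock A random dynamical system formed by infinitely many functions.
\newblock {\em Journal of Fudan University}, 35:387--392, 1996.

\bibitem{HM}
A.~Hinkkanen and G.~J. Martin.
\newblock The dynamics of semigroups of rational functions I.
\newblock {\em Proc. London Math. Soc. (3)}, 73:358--384, 1996.

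\bibitem{LV}
O.~Lehto and K.~I. Virtanen.
\newblock {\em Quasiconformal Mappings in the Plane}.
\newblock Second edition, Springer-Verlag, New York, 1973.

\bibitem{MSV}
A.~Messaoudi, O.~Sester, and G.~Valle.
\newblock Spectrum of stochastic adding machines and fibered Julia sets.
\newblock arXiv:1304.2874, 2013.

\bibitem{Mi}
J.~Milnor.
\newblock {\em Dynamics in One Complex Variable}.
\newblock Third edition, Princeton University Press, Princeton, 2006.

\bibitem{QYY}
W.~Qiu, F.~Yang, and Y.~Yin.
\newblock Rational maps whose Julia sets are Cantor circles.
\newblock arXiv:1301.2692, 2013.

\bibitem{SS}
R.~Stankewitz and H.~Sumi.
\newblock Dynamical properties and structure of Julia sets of postcritically
bounded polynomial semigroups.
\newblock {\em Trans. Amer. Math. Soc.}, 363:5293--5319, 2011.
\newblock arXiv:0708.3187.

\bibitem{Su}
H.~Sumi.
\newblock Dynamics of sub-hyperbolic and semi-hyperbolic rational semigroups and
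skew products.
\newblock {\em Ergodic Theory Dynam. Systems}, 21:563--603, 2001.

\bibitem{SuI}
H.~Sumi.
\newblock Dynamics of postcritically bounded polynomial semigroups I: connected
components of the Julia sets.
\newblock {\em Discrete Contin. Dyn. Syst.}, 29(3):1205--1244, 2011.

\bibitem{SuII}
H.~Sumi.
\newblock Dynamics of postcritically bounded polynomial semigroups II: fiberwise
dynamics and the Julia sets.
\newblock {\em J. London Math. Soc. (2)}, 88:294--318, 2013.

\bibitem{SuIII}
H.~Sumi.
\newblock Dynamics of postcritically bounded polynomial semigroups III:
classification of semi-hyperbolic semigroups and random Julia sets which are
Jordan curves but not quasicircles.
\newblock {\em Ergodic Theory Dynam. Systems}, 30(6):1869--1902, 2010.

\bibitem{SY}
Y.~Sun and C.-C. Yang.
\newblock On the connectivity of the Julia set of a finitely generated rational
semigroup.
\newblock {\em Proc. Amer. Math. Soc.}, 130(1):49--52, 2001.

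\end{thebibliography}

\end{document}
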